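\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Lower semicontinuity of Lagrangian volume\\ and H\"older continuity of Lagrangian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\D}{{\rm d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We prove that the volume of a monotone Lagrangian submanifold is lower semicontinuous in the Hofer distance and, for wide Lagrangians, in the spectral distance, as conjectured by \c{C}ineli, Ginzburg and G\"urel. The result holds for every Riemannian metric, with a linear bound. Under a topological assumption, we also show that oriented Lagrangians of bounded volume are H\"older continuous as currents, with the optimal exponent $1/2$.
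\end{abstract}

\section{Introduction}\label{sec1}

In 2000, Chekanov \cite{Che} showed that Hofer's norm induces a distance $d_{\rm Hof}$ on the Lagrangian submanifolds that are Hamiltonian isotopic to a given closed one. A weaker distance, the spectral distance $\gamma$, goes back to Viterbo \cite{Vit}. It was developed for monotone Lagrangians by Leclercq and Zapolsky \cite{LZ} and by Kislev and Shelukhin \cite{KS}. Neither distance sees the derivatives of a Hamiltonian, and an arbitrarily small perturbation can make the volume of a Lagrangian arbitrarily large. \c{C}ineli, Ginzburg and G\"urel \cite{CGG} conjectured that it cannot make the volume much smaller: on a Hamiltonian isotopy class of monotone Lagrangians, the volume should be lower semicontinuous. They proved this for K\"ahler metrics with a large group of Hamiltonian isometries, and for Lagrangian tori with any metric compatible with the symplectic form. To our knowledge, these are the only cases settled so far.

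In this note we remove the restrictions on the metric and on the topology of the Lagrangian, and we obtain a rate. Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n$, closed or convex at infinity. Let $L_0\subset M$ be a closed connected Lagrangian submanifold which is \emph{monotone}. By this we mean that $\omega=\tau\mu$ on $\pi_2(M,L_0)$, where $\tau>0$ and $\mu$ is the Maslov class, and that the minimal Maslov number $N$ is at least $2$. We put $N=\infty$ if $\mu=0$. Let $\cL$ be the set of images of $L_0$ under Hamiltonian diffeomorphisms. Volumes refer to an arbitrary Riemannian metric $g$ on $M$.

We work with a distance function $d$ on $\cL$ that is defined in Section \ref{sec2} in terms of Floer barcodes. It satisfies
\begin{equation}\label{dom}
d\le \tfrac12\, d_{\rm Hof},\qquad\text{and}\qquad d\le\tfrac12\,\gamma\quad\text{if $L_0$ is wide.}
\end{equation}
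Here \emph{wide} means that the Floer homology of $L_0$ has the same rank as its singular homology. Examples are all $L_0$ with $N=\infty$, and $\R P^n$ and the Clifford torus in ${\mathbb C}P^n$.

\begin{theorem}\label{T1}
For each $L\in\cL$ there is a constant $C(L)$ such that
$$ \vol(L')\ge \vol(L)-C(L)\,d(L,L')\qquad\text{for all }L'\in\cL.$$
In particular, the volume is lower semicontinuous with respect to $d_{\rm Hof}$ and, if $L_0$ is wide, with respect to $\gamma$.
\end{theorem}

The Lagrangian need not be orientable, and $g$ need not be compatible with $\omega$. The linear order is optimal whenever some Hamiltonian flow decreases the volume of $L$ to first order. If $L_0$ is not wide, the theorem applies to any variant of $\gamma$ that satisfies the barcode estimate (F5) below. We make no claim about Lagrangians that are not monotone.

The proof compares $L$ and $L'$ as currents. For oriented Lagrangians, this comparison can be stated globally. We write $\|\alpha\|_{\rm Lip}$ for the sum of the sup-norm and the Lipschitz constant of a form $\alpha$.

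\begin{theorem}\label{T2}
Suppose that $L_0$ is orientable and that $\pi_1(L_0)\to\pi_1(M)$ is surjective. Let $Q\subset M$ be compact. Then any $L,L'\in\cL$ can be oriented so that, for all smooth $n$-forms $\alpha$ with support in $Q$,
$$\Big|\int_L\alpha-\int_{L'}\alpha\Big|\le C(Q)\,\big(\vol(L)+\vol(L')\big)\min\Big\{\|\alpha\|_{\rm Lip}\,d(L,L')^{1/2},\ \|\alpha\|_{C^5}\,d(L,L')\Big\}.$$
The constant does not depend on $L$ or $L'$. The exponent $1/2$ cannot be increased, and the volume factor cannot be omitted.
\end{theorem}

Chass\'e and Leclercq \cite{CL} proved a H\"older inequality between the Hausdorff distance and Lagrangian metrics, under bounds on the second fundamental form. In Theorem \ref{T2}, only the volume enters.

The model for our results is the theorem of Hug and Schneider \cite{HS} that the normal cycle of a convex body is H\"older continuous in the Hausdorff metric. The normal cycle of a smooth, strictly convex body projects to the Lagrangian graph of the differential of its support function, and the Hausdorff distance of two bodies controls the Hofer distance of these graphs. Their work builds on a gradient estimate for convex functions due to Chazal, Cohen-Steiner and M\'erigot \cite{CCM}. For continuity results on normal cycles of more general sets, see Cohen-Steiner and Commaret \cite{CC}.

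We take two ideas from \cite{HS}. The first is to deform both cycles by bi-Lipschitz maps near the identity, to compare them after the deformation, and to balance the two resulting errors. The second is to make the comparison for a scalar quantity, there a local parallel volume, and to recover the object of interest from its dependence on the deformation parameter. Here a Hamiltonian flow replaces the passage to parallel bodies. The parallel volume is replaced by the Euler characteristic of a Floer barcode, a notion that appears for functions in Bobrowski and Borman \cite{BB}. We average it over a Lagrangian tomograph, a device due to \c{C}ineli, Ginzburg and G\"urel \cite{CGG0,CGG}. Whereas they count bars, we add up their signed lengths. The derivative of this sum records \emph{where} the intersection points lie.

\section{Notation and preliminaries}\label{sec2}

A Hamiltonian is a smooth function on $[0,1]\times M$ which has compact support after subtraction of a function of time. We write $\varphi_H$ for the time-one map of $H$, and $L_H:=\varphi_H(L_0)$. The Hamiltonian $\bar H$ generates the reversed motion. The concatenation $G*F$ is ``first $F$, then $G$'', so that $\varphi_{G*F}=\varphi_G\varphi_F$. Concatenation requires a reparametrization of time, which affects none of the objects below and is suppressed. The Hofer distance $d_{\rm Hof}(L,L')$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,\D t$ over all $H$ with $\varphi_H(L)=L'$.

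A \emph{chord} of $H$ is an orbit $\xi:[0,1]\to M$ with both ends on $L_0$. The chords of $G*F$ correspond bijectively to the points of $L_F\cap\varphi_G^{-1}(L_0)$, by $\xi\mapsto\varphi_F(\xi(0))$. We denote by $\#(H)$ the number of chords of $H$, and we call $H$ \emph{nondegenerate} if $L_H$ is transverse to $L_0$.

A \emph{capping} of $\xi$ is a half-disc bounded by $\xi$ and an arc in $L_0$. Cappings of equal symplectic area are identified, and a chord is \emph{contractible} if it has a capping. The action $\cA$ of a capped chord is $\int_0^1H(t,\xi(t))\,\D t$ minus the symplectic area of the capping. Orientations of $T_{\xi(0)}L_0$ and $T_{\xi(1)}L_0$ are \emph{coherent} if they correspond along the arc. For nondegenerate $H$, a capped chord has a Maslov index $\ind\in\Z$.

We use the following facts about filtered Floer homology with coefficients in $\Z/2$. See \cite{Oh,LZ,KS} for the Floer theory, \cite{PRSZ,UZ} for barcodes, and \cite{Sei} for the parity of the index.

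\begin{itemize}
\item[(F1)] Let $\xi_\sigma$ be a smooth path of chords of a smooth family $H_\sigma$, possibly degenerate. Then all or none of the $\xi_\sigma$ are contractible. For a continuous family of cappings,
$$\frac{\D\cA}{\D\sigma}=\int_0^1(\partial_\sigma H_\sigma)(t,\xi_\sigma(t))\,\D t .$$
This holds because chords are critical points of the action.

\item[(F2)] If $N=\infty$, the capping of a contractible chord is unique. Otherwise the cappings are indexed by $j\in\Z$. The $j$th recapping adds $j\tau N$ to the action and $jN$ to the index, and it reverses coherence exactly if $jN$ is odd. Up to a sign depending only on $n$, the number $(-1)^{\ind}$ is the intersection sign of $\D\varphi_H(T_{\xi(0)}L_0)$ and $T_{\xi(1)}L_0$, taken with coherent orientations.

\item[(F3)] For nondegenerate $H$ and $k\in\Z$, the filtered Floer homology in degree $k$ has a barcode $\cB_k(H)$. This is a finite multiset of intervals $[a,b)$ with $a<b\le\infty$. Counted with multiplicity, the actions of the capped chords of index $k$ are the left endpoints in $\cB_k(H)$ together with the finite right endpoints in $\cB_{k-1}(H)$. If $N<\infty$, then $\cB_{k+N}(H)=\cB_k(H)+\tau N$.
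\end{itemize}

Two barcodes are \emph{$\delta$-matched} if there is a partial bijection between them such that corresponding endpoints differ by at most $\delta$ and all unmatched bars have length at most $2\delta$.

\begin{itemize}
\item[(F4)] For nondegenerate $H,H'$, the barcodes $\cB_k(H)$ and $\cB_k(H')$ are $\delta$-matched with $\delta=\int_0^1\max|H_t-H'_t|\,\D t$.

\item[(F5)] (\cite[Theorem B and its proof]{KS}.) Let $L_0$ be wide. Let $\ell(H)$ be the spectral invariant of the unit, and put $\gamma(H):=\ell(H)+\ell(\bar H)$. Add a constant to $H$ so that $\ell(H)=\ell(\bar H)$. Then $\cB_k(K*H)$ and $\cB_k(K)$ are $\frac12\gamma(H)$-matched, for all $k$ and all $K$ for which both are defined.
\end{itemize}

The interleaving behind (F5) is multiplication by cycles representing the unit for $H$ and for $\bar H$. This is why the normalization does not depend on $K$ or $k$. The spectral distance $\gamma(L,L')$ is the infimum of $\gamma(H)$ over all $F,H$ with $L_F=L$ and $L_{F*H}=L'$.

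We call two Hamiltonians $F_1,F_2$ \emph{$\delta$-close} if $\cB_k(G*F_1)$ and $\cB_k(G*F_2)$ are $\delta$-matched for all $k$ and all $G$ for which both are defined. We set
$$ d(L,L'):=\inf\{\delta:\ \text{there are $\delta$-close $F_1,F_2$ with } L_{F_1}=L,\ L_{F_2}=L'\}.$$
The second inequality in (\ref{dom}) follows from (F5). For the first, let $L_F=L$ and $\varphi_H(L)=L'$. Subtract $\frac12(\max H_t+\min H_t)$ from $H_t$, up to a smoothing in $t$, and apply (F4) to $G*0*F$ and $G*H*F$.

\section{Proof of Theorem \ref{T1}}\label{sec3}

We first attach a number $Z(H)$ to the barcodes of $H$ (Lemma \ref{LZ}). Next we construct a family of test Lagrangians and, in a small ball, a current carried by $L_F$ (Lemmas \ref{LCrofton} and \ref{Lweight}). Averaging $Z$ over the family lets us compare two such currents after a deformation (Lemma \ref{Lcompare}). The deformation is removed in Lemma \ref{Lmain}, from which the theorem follows.

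If $N$ is odd, put $\theta:=\pi/\tau$ and $\rho(a):=e^{i\theta a}/(i\theta)$. If $N$ is even or infinite, put $\theta:=0$ and $\rho(a):=a$. In both cases $\rho'(a)=e^{i\theta a}$. By (F2), the number
$$ e(\xi):=(-1)^{\ind}\,e^{i\theta\cA}$$
does not depend on the capping of $\xi$. We put $e(\xi):=0$ if $\xi$ is not contractible. Let $J:=\{0,\dots,N-1\}$, or $J:=\Z$ if $N=\infty$. With the convention $\rho(\infty):=0$, we define, for nondegenerate $H$,
$$ Z(H):=\sum_{k\in J}(-1)^k\sum_{[a,b)\in\cB_k(H)}\big(\rho(a)-\rho(b)\big).$$

\begin{lemma}\label{LZ}
{\rm (a)} If $\cB_k(H)$ and $\cB_k(H')$ are $\delta$-matched for all $k$, then
$$|Z(H)-Z(H')|\le 2\delta\,\big(\#(H)+\#(H')\big).$$
{\rm (b)} If $H_\sigma$ is a smooth family of nondegenerate Hamiltonians, then
$$\frac{\D}{\D\sigma}Z(H_\sigma)=\sum_{\xi}e(\xi)\int_0^1(\partial_\sigma H_\sigma)(t,\xi(t))\,\D t,$$
where the sum extends over the chords of $H_\sigma$.
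\end{lemma}

\begin{proof}
Every contractible chord has exactly one capping with index in $J$. By (F3), at most $\#(H)$ bars occur in $Z(H)$. Since $|\rho'|=1$, each matched pair and each unmatched bar contributes at most $2\delta$ to the difference. This proves (a).

For (b), let $b_k$ be the number of finite bars in $\cB_k(H)$. We claim that
\begin{equation}\label{Zsum}
Z(H)=\sum_{\ind\in J}(-1)^{\ind}\rho(\cA)+c\,b_{N-1},
\end{equation}
where the sum extends over capped chords, $c$ is a constant, and the last term is absent if $N=\infty$. By (F3), the only point to check concerns the finite right endpoints in $\cB_{N-1}$, which appear in $Z(H)$ in place of those in $\cB_{-1}$. They are the translates of the latter by $\tau N$. The difference $(-1)^N\rho(a+\tau N)-\rho(a)$ is constant, namely $\tau N$ for even $N$ and $0$ for odd $N$. This gives (\ref{Zsum}).

Along the family, the chords vary smoothly and keep their indices. By (F4), the number of infinite bars in each degree is constant, and each $b_k$ is lower semicontinuous in $\sigma$. The number of contractible chords is constant, and it equals $2\sum_{k\in J}b_k$ plus the number of infinite bars with degree in $J$. Hence each $b_k$ is locally constant. Now differentiate (\ref{Zsum}) and use (F1).
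\end{proof}

Fix $P\in\cL$ and $p\in P$. Choose Darboux coordinates $z=(x,y)\in\R^n\times\R^n$ centred at $p$, in which $P$ is given by $y=0$ and the flow of a function $k(x)$ is $(x,y)\mapsto(x,y+t\nabla k(x))$. Let $U(a)$ be the open coordinate ball of radius $a$, and take $\varrho\le1$ such that the chart contains the closure of $U(3\varrho)$. Let $\zeta$ be a smooth function with support in $U(3\varrho)$ which equals $1$ on $U(2\varrho)$. Choose smooth compactly supported functions $k_1,\dots,k_m$ that vanish on $U(\varrho)$ and whose differentials span $T_q^*P$ at every $q\in P\setminus U(2\varrho)$.

For $\lambda=(S,s,v)$, with $S$ a symmetric $n\times n$ matrix, $s\in\R^n$ and $v\in\R^m$, put
$$ k_\lambda:=\zeta\cdot\big(\tfrac12\langle Sx,x\rangle+\langle s,x\rangle\big)+\sum_jv_jk_j,\qquad P_\lambda:=\varphi_{k_\lambda}(P).$$
Up to and including Lemma \ref{Lmain}, constants $C$ depend only on $M,g,\tau,P$ and these choices. The next lemma is the Crofton inequality of \cite{CGG0}.

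\begin{lemma}\label{LCrofton}
There is $\eta\in(0,\varrho/4)$ with the following property. Let $|S|\le\eta$, and let $Y\subset M$ be a closed $n$-dimensional submanifold. Then $P_\lambda$ is transverse to $Y$ for almost all $(s,v)$ in $\Lambda:=\{|s|\le\eta,\ |v|\le\eta\}$, and
$$\int_\Lambda\#(Y\cap P_\lambda)\,\D s\,\D v\le C\vol(Y).$$
\end{lemma}

\begin{proof}
The differentials of the functions $\zeta x_i$ and $k_j$ span $T_q^*P$ at every $q\in P$. Hence $\Psi_S(s,v,q):=\varphi_{k_\lambda}(q)$ is a submersion along $\{0\}\times P$ when $S=0$. By compactness, for small $\eta$ it is a submersion near $\Lambda\times P$, uniformly for $|S|\le\eta$. Thus $\Psi_S^{-1}(Y)$ is a submanifold of dimension $n+m$, and by the coarea formula its part over $\Lambda$ has volume at most $C\vol(Y)$. Apply Sard's theorem and the area formula to its projection to $\Lambda$.
\end{proof}

From now on, $|S|\le\eta$, $(s,v)\in\Lambda$ and $W:=U(\eta/2)$. The orbit of $-k_\lambda$ that starts at $(x,y)\in W$ is $t\mapsto(x,y-t(Sx+s))$, and it stays in $U(\varrho)$ for $t\le1$. Therefore
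$$P_\lambda\cap W=\{(x,y)\in W:\ y-Sx=s\}.$$
Note that $|y-Sx|\le\eta$ on $W$. We orient these planes by the coordinates $x$, and we write
$$ \nu_S:=\D(y-Sx)_1\wedge\dots\wedge\D(y-Sx)_n,\qquad h_S:=\langle x,y\rangle-\tfrac12\langle Sx,x\rangle .$$
Let $G$ be any Hamiltonian with $\varphi_G(P)=L_0$, and put $G_\lambda:=G*(-k_\lambda)$. The chords of $G_\lambda*F$ correspond to the points of $L_F\cap P_\lambda$.

We now define the current. Let $F$ be a Hamiltonian and $q=(x,y)\in L_F\cap W$. Then $q\in P_{(0,y,0)}$, so $q$ determines a chord $\xi_q$ of $G_{(0,y,0)}*F$, which depends smoothly on $q$. The set $L_F^0$ of all $q$ with contractible $\xi_q$ is open and closed in $L_F\cap W$. For $q\in L_F^0$, a capping of $\xi_q$ determines the number
$$f(q):=\cA+\langle x,y\rangle$$
and an orientation $o(q)$ of $T_qL_F$. To obtain $o(q)$, carry the orientation of $P_{(0,y,0)}$ at $q$ to the end of the chord, pass to the coherent orientation at its start, and apply $\D\varphi_F$.

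Locally, $f$ and $o$ can be chosen continuously. By (F2), a recapping either leaves both $e^{i\theta f}$ and $o$ unchanged or reverses both. Hence, for complex $n$-forms $\beta$ with compact support in $W$, the integral
$$ T_F(\beta):=\int_{(L_F^0,\,o)}e^{i\theta f}\beta $$
is well defined. Clearly
\begin{equation}\label{mass}
|T_F(\beta)|\le\int_{L_F}|\beta|,
\end{equation}
where $|\beta|$ is the density that $\beta$ induces on $L_F$.

For real $u\in C_c^\infty(W)$, let $\chi_t$ be the Hamiltonian flow of $u$, and let $X$ be its vector field. We put
$$ a_t:=\int_0^t\big(u+\langle y,\D x(X)\rangle\big)\circ\chi_\sigma\,\D\sigma,\qquad \beta^t:=e^{i\theta a_t}\chi_t^*\beta .$$

\begin{lemma}\label{Lweight}
{\rm (a)} Let $q\in W$ be a transverse intersection point of $L_F$ and $P_\lambda$, and let $\xi$ be the corresponding chord of $G_\lambda*F$. If $q\notin L_F^0$, then $e(\xi)=0$. Otherwise
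$$ e(\xi)=\kappa\,e^{i\theta(f(q)-h_S(q))}\sgn\nu_S(o(q)),$$
where $\kappa=\pm1$ depends only on $n$ and the sign conventions.

{\rm (b)} $T_{(tu)*F}(\beta)=T_F(\beta^t)$.
\end{lemma}

\begin{proof}
(a) For $\sigma\in[0,1]$, the point $q=(x,y)$ lies on $P_{\lambda_\sigma}$, where $\lambda_\sigma:=(\sigma S,\,y-\sigma Sx,\,\sigma v)$. This gives a path of chords from $\xi_q$ to $\xi$, along which we continue the capping if there is one. On the part of the chord where $-k_{\lambda_\sigma}$ acts, $x$ is constant and the $k_j$ vanish. By (F1), the action has derivative
$$-\tfrac12\langle Sx,x\rangle+\langle Sx,x\rangle=\tfrac12\langle Sx,x\rangle .$$
So the action of $\xi$ is $f(q)-h_S(q)$. By continuity, the orientation $o(q)$ is coherent with the orientation of $P_{\lambda_\sigma}$ for every $\sigma$. The form $\D x_1\wedge\dots\wedge\D x_n\wedge\nu_S$ does not depend on $S$. Hence the intersection sign in (F2) is $\sgn\nu_S(o(q))$, up to a universal sign.

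(b) Let $q\in L_F\cap W$ and $q_t=(x_t,y_t):=\chi_t(q)$. These points give a path of chords of $G_{(0,y_t,0)}*(tu)*F$. Thus contractibility and the orientation $o$ are transported by $\chi_t$. Since $u$ is constant along its own flow, (F1) shows that the action has derivative $u(q_t)-\langle x_t,\dot y_t\rangle$. The value of $f$ at $q_t$ therefore has derivative $u(q_t)+\langle y_t,\dot x_t\rangle$, and it equals $f(q)+a_t(q)$. The assertion follows by a change of variables.
\end{proof}

In the remaining lemmas, $F_1,F_2$ are $\delta$-close, and
$$\Delta:=T_{F_1}-T_{F_2},\qquad V:=\vol(L_{F_1})+\vol(L_{F_2}).$$

\begin{lemma}\label{Lcompare}
Let $u\in C_c^\infty(W)$ be real with $|D^2u|\le1$, and let $\beta:=u\,e^{-i\theta h_S}\nu_S$. Then
$$\Big|\int_0^t\Delta(\beta^\sigma)\,\D\sigma\Big|\le C\delta V\qquad\text{for }0\le t\le1.$$
\end{lemma}

\begin{proof}
For a Hamiltonian $F$, write $H_t:=G_\lambda*(tu)*F$. The chords of $H_t$ correspond to the points of $\chi_t(L_F)\cap P_\lambda$. Let $c_0$ be the volume of $\{|v|\le\eta\}$, and define
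$$\Phi_F(t):=\frac1{c_0}\int_\Lambda Z(H_t)\,\D s\,\D v .$$
By Lemma \ref{LCrofton}, the integrand is defined on an open set of full measure, and by Lemma \ref{LZ}(b) it is continuous there. It is integrable, as one sees by comparing $H_t$ with a fixed nondegenerate Hamiltonian through (F4), Lemma \ref{LZ}(a) and Lemma \ref{LCrofton}.

We claim that
\begin{equation}\label{deriv}
\Phi_F'(t)=\kappa\,T_F(\beta^t).
\end{equation}
Fix $t$. For almost all $(s,v)$, the Hamiltonian $H_t$ is nondegenerate, and then Lemma \ref{LZ}(b) gives
\begin{equation}\label{pointwise}
\frac{\D}{\D t}Z(H_t)=\sum_{q\in\chi_t(L_F)\cap P_\lambda}e(\xi)\,u(q),
\end{equation}
where $\xi$ is the chord that belongs to $q$. Only points of $W$ contribute. Insert Lemma \ref{Lweight}(a), with $(tu)*F$ in place of $F$, and apply the area formula to the map $y-Sx$ on $\chi_t(L_F)\cap W$. This shows that the integral of (\ref{pointwise}) over $\Lambda$ is $c_0\kappa\,T_{(tu)*F}(\beta)$, which equals $c_0\kappa\,T_F(\beta^t)$ by Lemma \ref{Lweight}(b).

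It remains to justify differentiation under the integral. By (F4) and Lemma \ref{LZ}(a), the difference quotient between $t$ and $t'$ is bounded by $2\max|u|\,(\#(H_t)+\#(H_{t'}))$. As $t'\to t$, we have $\#(H_{t'})\to\#(H_t)$ almost everywhere. The integrals over $\Lambda$ converge as well. Indeed, the intersection points outside $W$ do not depend on $t'$, and the number of those in $W$ has the integral $c_0\int_{L_F\cap W}|\chi_{t'}^*\nu_S|$, which is continuous in $t'$. The dominated convergence theorem, in the version with convergent majorants, now proves (\ref{deriv}).

Since $|D^2u|\le1$, the maps $\chi_t$ with $0\le t\le1$ are uniformly bi-Lipschitz. Hence $\vol(\chi_t(L_{F_j}))\le C\vol(L_{F_j})$. We use the $\delta$-closeness of $F_1,F_2$ with the test Hamiltonian $G_\lambda*(tu)$. Lemmas \ref{LZ}(a) and \ref{LCrofton} then give
$$|\Phi_{F_1}(t)-\Phi_{F_2}(t)|\le C\delta V\qquad\text{for }0\le t\le1 .$$
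Together with (\ref{deriv}), this yields the assertion.
\end{proof}

The forms $\nu_S$ suffice to test Lagrangian submanifolds, as the next lemma shows.

\begin{lemma}\label{Lspan}
There are finitely many symmetric matrices $S_j$ with $|S_j|\le\eta$ such that every $n$-covector on $\R^{2n}$ agrees with some linear combination of the $\nu_{S_j}$ on all Lagrangian planes.
\end{lemma}

\begin{proof}
Let $E$ be the linear span of the simple $n$-vectors of Lagrangian planes. Suppose that $w\in E$ is annihilated by all $\nu_S$ with $|S|\le\eta$. Since $\nu_S$ is a polynomial in $S$, this then holds for all symmetric $S$. Now $\nu_S$ is the scalar product with a simple $n$-vector of the plane $\{x=-Sy\}$, and these planes are dense among all Lagrangian planes. So $w$ is orthogonal to $E$, which means $w=0$. Thus the $\nu_S$ with $|S|\le\eta$ span $E^*$.
\end{proof}

For $0<r\le1$, let $\cE_r$ be the set of smooth complex $n$-forms $\beta$ whose support lies in $W$, at distance at least $r$ from $\partial W$, and whose coefficients satisfy
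$$|D^j\beta|\le r^{2-j},\qquad j=0,\dots,5 .$$

\begin{lemma}\label{Lmain}
We have $|\Delta(\beta)|\le C\delta V$ for all $r\in(0,1]$ and $\beta\in\cE_r$. The constant does not depend on $r$, $G$, $F_1$ or $F_2$.
\end{lemma}

\begin{proof}
Let $A$ be the supremum of $|\Delta(\beta)|$ over all $r$ and all $\beta\in\cE_r$. It is finite by (\ref{mass}). By Lemma \ref{Lspan}, a form in $\cE_r$ agrees on Lagrangian planes with a linear combination of a fixed number of forms
$$\beta=u\,e^{-i\theta h_S}\nu_S .$$
Here the coefficients of the combination are bounded, $u$ is real, the support of $u$ has distance at least $r$ from $\partial W$, and $|D^ju|\le r^{2-j}$ for $j\le5$. It suffices to estimate $\Delta$ on such a form. For $0<t\le1$, put
$$ R:=\frac1t\int_0^t(\beta^\sigma-\beta)\,\D\sigma .$$
Lemma \ref{Lcompare} gives
\begin{equation}\label{two}
|\Delta(\beta)|\le\frac{C\delta V}{t}+|\Delta(R)| .
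\end{equation}

The support of $R$ lies in that of $u$. We claim that
\begin{equation}\label{Rbound}
|D^jR|\le Ct\,r^{2-j},\qquad j=0,\dots,3 .
\end{equation}
To see this, pass to the variable $z/r$. In this variable, $\chi_\sigma$ is the flow of the function $r^{-2}u(r\,\cdot)$, which is bounded in $C^5$. Hence $\chi_\sigma-{\rm id}$ is $O(\sigma)$ in $C^4$, and $a_\sigma$ is $O(\sigma)$ in $C^3$. The coefficients of $r^{-2}\beta$, as functions of $z/r$, are bounded in $C^5$. It follows that the coefficients of $r^{-2}(\beta^\sigma-\beta)$ are $O(\sigma)$ in $C^3$, which is (\ref{Rbound}).

We recover the two lost derivatives by smoothing. Let $\psi$ be a smooth function with support in the unit ball of $\R^{2n}$, with integral $1$ and with vanishing moments of orders $1$ and $2$. Put $\psi_a:=a^{-2n}\psi(\cdot/a)$ and $r_l:=2^{-l}r$. Writing $\star$ for convolution, we have $R=\sum_{l\ge0}R_l$, with uniform convergence, where
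$$R_0:=R\star\psi_{r_1},\qquad R_l:=R\star(\psi_{r_{l+1}}-\psi_{r_l})\quad(l\ge1).$$
All the $R_l$ have their support at distance at least $r/2$ from $\partial W$.

For $l\ge1$, the kernel $\psi_{r_{l+1}}-\psi_{r_l}$ and its derivatives annihilate polynomials of degree at most $2$. Taylor's formula and (\ref{Rbound}) therefore give, for $j\le5$,
$$|D^jR_l|\le C\,r_l^{3-j}\max|D^3R|\le Ct\,2^{-l}\,r_{l+1}^{2-j}.$$
The final bound also holds for $l=0$, since $|R|\le Ctr^2$. Thus $R_l\in Ct\,2^{-l}\cE_{r_{l+1}}$ for all $l$. By (\ref{mass}), $\Delta$ is continuous under uniform convergence, so $|\Delta(R)|\le CtA$.

Now (\ref{two}) yields $A\le C_1\delta V/t+C_1tA$, with a constant $C_1\ge1$. The choice $t=1/(2C_1)$ gives $A\le4C_1^2\delta V$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T1}$]
Carry out the construction above with $P=L$, and cover $L$ by finitely many of the resulting balls $W_j$. Choose nonnegative $\phi_j\in C_c^\infty(W_j)$ with $\sum\phi_j\le1$ on $M$ and $\sum\phi_j=1$ on $L$. On $W_j$, apply the Gram--Schmidt process for $g$ to $\partial_{x_1},\dots,\partial_{x_n}$. Let $\alpha_j$ be the wedge product of the $1$-forms that are $g$-dual to the resulting vector fields. Then $\alpha_j$ has comass $1$, and it restricts to the volume form on $L\cap W_j$. None of these data depends on $L'$.

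Let $\delta>d(L,L')$, and choose $\delta$-close $F_1,F_2$ with $L_{F_1}=L$ and $L_{F_2}=L'$. Take $G=\bar F_1$. For $q\in L\cap W_j$ we have $y=0$, so the chord $\xi_q$ of $G*F_1$ is a path followed by its reverse. It has a capping of area zero with a constant arc. For this capping, $f(q)=0$ and $o(q)$ is the orientation given by $x$. Hence
$$T_{F_1}(\phi_j\alpha_j)=\int_L\phi_j\,\D\vol .$$
The form $\phi_j\alpha_j$ is a fixed multiple of an element of some $\cE_r$. By Lemma \ref{Lmain} and (\ref{mass}),
$$\int_L\phi_j\,\D\vol\le|T_{F_2}(\phi_j\alpha_j)|+C\delta V\le\int_{L'}\phi_j\,\D\vol+C\delta V .$$
Summing over $j$ and letting $\delta\downarrow d(L,L')$, we obtain
$$\vol(L)\le\vol(L')+C\,d(L,L')\big(\vol(L)+\vol(L')\big).$$
If $\vol(L')\ge\vol(L)$, there is nothing to prove. Otherwise the last bracket is at most $2\vol(L)$, and the inequality of the theorem follows. The statements on $d_{\rm Hof}$ and $\gamma$ follow from (\ref{dom}).
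\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec4}

Orient $L_0$. Then $N$ is even or infinite, so $\theta=0$. Since $\pi_1(L_0)\to\pi_1(M)$ is surjective, every chord is contractible. The Hamiltonian group acts transitively on $M$, so every $p\in Q$ lies on some $P\in\cL$. We may therefore cover $Q$ by finitely many balls $W$ as in Section \ref{sec3}, each with its own $P$ and $G$. In each ball,
$$T_F(\beta)=\pm\int_{L_F}\beta,$$
where $L_F$ carries the orientation transported by $\varphi_F$, and the sign does not depend on $F$.

Let $\delta>d(L,L')$, and let $F_1,F_2$ be $\delta$-close with $L_{F_1}=L$ and $L_{F_2}=L'$. We use a fixed partition of unity to reduce to forms $\alpha$ supported in one ball $W$, at a fixed distance $2r_0$ from its boundary. Then $\alpha\in C\|\alpha\|_{C^5}\,\cE_{r_0}$, and Lemma \ref{Lmain} gives
$$|\Delta(\alpha)|\le C\|\alpha\|_{C^5}\,\delta V .$$

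For the other bound, assume that $\|\alpha\|_{\rm Lip}\le1$, and put $\alpha_r:=\alpha\star\psi_r$. For $r\le r_0$ we have
$$\alpha_{r_0}\in C\,\cE_{r_0},\qquad \alpha_{r/2}-\alpha_r\in\frac Cr\,\cE_r,\qquad|\alpha-\alpha_r|\le Cr .$$
Let $\varepsilon=2^{-l}r_0$. We apply Lemma \ref{Lmain} to $\alpha_{r_0}$ and to the dyadic differences down to the scale $\varepsilon$, and we apply (\ref{mass}) to $\alpha-\alpha_\varepsilon$. This gives
$$|\Delta(\alpha)|\le CV\Big(\frac\delta\varepsilon+\varepsilon\Big).$$
If $\delta\le r_0^2$, we choose $\varepsilon$ between $\frac12\delta^{1/2}$ and $\delta^{1/2}$ and get $|\Delta(\alpha)|\le CV\delta^{1/2}$. For larger $\delta$, this bound already follows from (\ref{mass}). Finally, let $\delta\downarrow d(L,L')$ along a sequence on which the two orientations stay the same. This proves the inequality of the theorem.

For the assertions on optimality, take a chart as in Section \ref{sec3} with $P=L_0$. Let $b\not\equiv0$ be a smooth function of $x$ with support in $\{|x|<\varrho\}$, and put
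$$F_\varepsilon:=\varepsilon^2\,\zeta\,b(x)\cos(x_1/\varepsilon).$$
For small $\varepsilon$, the Lagrangian $L_{F_\varepsilon}$ arises from $L_0$ by inserting the graph of the gradient of $\varepsilon^2b(x)\cos(x_1/\varepsilon)$. Its volume stays bounded, and $d_{\rm Hof}(L_0,L_{F_\varepsilon})\le C\varepsilon^2$. By approximation, the H\"older estimate extends to Lipschitz forms. The form
$$\alpha:=\zeta\,|y_1|\,\D x_1\wedge\dots\wedge\D x_n$$
vanishes on $L_0$, while $|\int_{L_{F_\varepsilon}}\alpha|\ge c\,\varepsilon$ with $c>0$. Hence no exponent larger than $1/2$ is possible, even with $d_{\rm Hof}$ in place of $d$. If the factor $\varepsilon^2$ in $F_\varepsilon$ is replaced by $c'\varepsilon$, with $c'>0$ small and fixed, then the Hofer distance still tends to $0$, but the integral of $\alpha$ does not. So the volume factor cannot be omitted. \qed

\medskip

We end with a consequence for Hamiltonian diffeomorphisms. Let $(X,\omega)$ be a closed, simply connected, monotone symplectic manifold of dimension $2m$, with a Riemannian metric. The diagonal in $(X\times X,\omega\oplus-\omega)$ satisfies the assumptions of Theorem \ref{T2}. We compare it with the graph $\Gamma_\varphi$ of a Hamiltonian diffeomorphism $\varphi$, using the Lipschitz form ${\rm dist}(x,x')\,{\rm pr}_1^*\omega^m$. Since $\Gamma_\varphi$ projects onto $X$, the volume of the diagonal is at most $C\vol(\Gamma_\varphi)$, and we obtain
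$$\int_X{\rm dist}(x,\varphi(x))\,\omega^m\le C\,\vol(\Gamma_\varphi)\,\|\varphi\|_{\rm Hof}^{1/2}.$$
Thus, for Hamiltonian diffeomorphisms whose graphs have bounded volume, convergence to the identity in Hofer's norm implies convergence in measure.

\end{document}
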